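\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bM}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}

\title{Spectral fluctuations in stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $N(\lambda)$ of eigenvalues below $\lambda$ of the Laplacian on the $\alpha$-stable L\'evy tree grows like $\lambda^{\alpha/(2\alpha-1)}$. For the Brownian continuum random tree ($\alpha=2$), Charmoy, Croydon and Hambly obtained a central limit theorem for $N(\lambda)$ and conjectured that its variance is not zero. We prove this conjecture, and we establish a non-degenerate central limit theorem for every $\alpha\in(1,2]$. For $\alpha<2$ the fluctuations are of smaller order than Croydon and Hambly anticipated. We also compute $\E N(\lambda)$ up to a bounded error, and find a second term which is present exactly when $\alpha<2$. Finally, we prove that the local statistics of the spectrum are Poissonian.
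\end{abstract}

\section{Introduction and main results}

We study the large eigenvalues of the Laplacian on some continuum random trees. Let $(\tau,d)$ be a compact $\R$-tree with root $\rho$, length measure $\ell$, and a finite measure $\mu$ of full support. Let $\mathcal F$ be the space of functions $f(y)=f(\rho)+\int_{[\rho,y]}\nabla f\,d\ell$ with $\nabla f\in L^2(\ell)$, and set
$$\mathcal E(f)=\int_\tau(\nabla f)^2\,d\ell .$$
This is the canonical Dirichlet form of the tree \cite{Ki,AEW}. It has a discrete spectrum $0=\tilde\lambda_0<\tilde\lambda_1\le\cdots$ in $L^2(\mu)$. Our object is the \emph{eigenvalue counting function}
$$N(\lambda)=\#\{j\ge0:\tilde\lambda_j\le\lambda\}$$
as $\lambda\to\infty$, when the tree is the $\alpha$-stable tree, $1<\alpha\le 2$.

Croydon and Hambly \cite{CH08,CH10} proved the Weyl law $N(\lambda)\sim c_1\lambda^{\alpha/(2\alpha-1)}$, almost surely and in mean, with a deterministic $c_1>0$. They bounded the remainder by $O(\lambda^{1/(2\alpha-1)+\varepsilon})$ in mean and in probability, and by $O(1)$ in mean when $\alpha=2$. In the introduction of \cite{CH10} they leave open whether $1/(2\alpha-1)$ is the true exponent, and anticipate random fluctuations of that order. For $\alpha=2$, Charmoy, Croydon and Hambly \cite{CCH} showed that the remainder divided by $\lambda^{1/3}$ has a Gaussian limit, possibly of variance zero. They conjectured that the variance is positive.

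We settle both questions. The conjecture of \cite{CCH} is true. For every $\alpha$ the remainder is asymptotically Gaussian and non-degenerate, and its exponent is $\alpha/(4\alpha-2)$. This is strictly less than $1/(2\alpha-1)$ when $\alpha<2$. We then go down to the scale of individual eigenvalues and show that they form a Poisson process in the limit. To our knowledge, the local statistics were not known for any continuum random tree.

Our method comes from the work of Haas and Miermont \cite{HM} on a different problem, the number of distinct common ancestors of random groups of leaves. Building on \cite{BM,Shi}, they express their statistic through the large dislocations of a fragmentation. They compute its mean from the potential measure of the tagged fragment. They control its fluctuations through the change in the conditional mean at each dislocation, where the leading term cancels because mass is conserved. We follow the same scheme. Up to an error of $1$, $N(\lambda)$ is a signed count of large dislocations, for a fragmentation whose potential measure turns out to be explicit. Related recursions with finitely many fragments are analysed in \cite{CH08,CCH,JN}.

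Three further arguments are needed. First, when $\alpha<2$ a single dislocation creates about $\lambda^{1/(2\alpha-1)}$ relevant fragments, and we get below this order by an exact cancellation. Second, we prove positivity of the variance by resampling small subtrees, without evaluating any formula for it. Third, to reach the local scale we show that cutting the tree does not change the eigenvalue count in a microscopic window, and that eigenvalues rarely come in close pairs.

\subsection{The Brownian tree case}

For $\alpha=2$, our results contain the following statement.

\begin{theorem}
For the Brownian continuum random tree there is a constant $\sigma>0$ such that
$$\frac{N(\lambda)-c_1\lambda^{2/3}}{\lambda^{1/3}}\xrightarrow[\lambda\to\infty]{(d)}\mathcal N(0,\sigma^2).$$
Moreover, for every $s>0$, in probability,
$$\frac1n\,\#\big\{j\le n:\ c_1\big(\tilde\lambda_{j+1}^{2/3}-\tilde\lambda_j^{2/3}\big)>s\big\}\xrightarrow[n\to\infty]{}e^{-s}.$$
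\end{theorem}

\subsection{Stable trees}

Fix $\alpha\in(1,2]$. Let $T$ be the L\'evy tree with branching mechanism $q^\alpha$, conditioned to have mass $1$ \cite{DLG}, and let $\bp$ be its law. For $\alpha=2$ it is the Brownian tree, up to a constant factor in the metric. Set
$$\gamma=1-\frac1\alpha\in\Big(0,\frac12\Big],\qquad \theta=\frac1{1+\gamma}=\frac{\alpha}{2\alpha-1}.$$
Then $T$ is a fragmentation tree of index $-\gamma$ \cite{Mie}. For a tree $\tau$ and $m>0$, we write $m\tau$ for the tree obtained by multiplying masses by $m$ and distances by $m^\gamma$. This divides the eigenvalues by $m^{1+\gamma}$. We call $\lambda^\theta$ the \emph{frequency} associated with an eigenvalue $\lambda$.

\subsection{Main results}

\subsubsection{Global scale}

\begin{theorem}[Mean]\label{thm:mean}
There is a constant $c_2$ such that, uniformly in $\lambda\ge0$,
$$\E N(\lambda)=c_1\lambda^{\frac{\alpha}{2\alpha-1}}+c_2\lambda^{\frac{\alpha-1}{2\alpha-1}}+O(1).$$
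One has $c_2>0$ if $\alpha<2$, and $c_2=0$ if $\alpha=2$.
\end{theorem}

\begin{theorem}[Fluctuations]\label{thm:clt}
There is a constant $\sigma\in(0,\infty)$ such that $\operatorname{Var}N(\lambda)\sim\sigma^2\lambda^\theta$ and
$$\frac{N(\lambda)-c_1\lambda^\theta}{\lambda^{\theta/2}}\xrightarrow[\lambda\to\infty]{(d)}\mathcal N(0,\sigma^2),$$
with convergence of all moments. Almost surely,
$$\limsup_{\lambda\to\infty}\frac{\log|N(\lambda)-c_1\lambda^\theta|}{\log\lambda}=\frac{\alpha}{4\alpha-2}.$$
\end{theorem}

\begin{remark}
For $\alpha=2$, Theorem \ref{thm:mean} is due to \cite{CH08}, and the convergence in distribution with some $\sigma\ge0$ is due to \cite{CCH}.
\end{remark}

\subsubsection{Local scale}

\begin{theorem}[Poisson statistics]\label{thm:poisson}
As $x\to\infty$, the point measure $\sum_j\delta_{\tilde\lambda_j^\theta-x}$ converges in distribution, for the vague topology, to a Poisson process of intensity $c_1$ on $\R$. Moreover, for every $s>0$, in probability,
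$$\frac1n\,\#\big\{j\le n:\ c_1\big(\tilde\lambda_{j+1}^\theta-\tilde\lambda_j^\theta\big)>s\big\}\xrightarrow[n\to\infty]{}e^{-s}.$$
\end{theorem}

\begin{remark}
This is the behaviour found by Molchanov \cite{Mo} and Minami \cite{Min} for localized Schr\"odinger operators, and by Aizenman and Warzel \cite{AW} for random potentials on finite regular trees. In contrast, Berestycki and Wong \cite{BW} conjecture random matrix statistics for Liouville quantum gravity.
\end{remark}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} collects the facts we need about eigenvalues and stable trees, and rewrites $N$ as a count of dislocations. Theorems \ref{thm:mean} and \ref{thm:clt} are proved in Section \ref{sec:global}, and Theorem \ref{thm:poisson} in Section \ref{sec:local}. The letter $C$ denotes finite constants whose value may change.

\section{Preliminaries}\label{sec:prelim}

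\subsection{Eigenvalues on a tree}

All our trees carry a nonatomic measure which has full support and is concentrated on the leaves. We write $|\tau|$ for the mass of $\tau$, $H(\tau)$ for its height, and $\tau[y]$ for the subtree of descendants of $y$.

\subsubsection{Boundary conditions}

Let $A\subset\tau$ be a finite set or a segment. Let $Z^A_\tau(x)$ be the number of frequencies at most $x$ of $\mathcal E$ restricted to the functions that vanish on $A$. Thus $N(\lambda)=Z^\emptyset_T(\lambda^\theta)$. We abbreviate $Z_\tau=Z_\tau^{\{\rho\}}$. For this last problem we denote the eigenvalues by $\lambda_j$, the frequencies by $\omega_j=\omega_j(\tau)$, and orthonormal eigenfunctions by $\varphi_j$, $j\ge1$.

The count $Z^A_\tau$ is additive over the components of $\tau\setminus A$. By scaling and the min-max principle,
\begin{equation}\label{eq:basic}
Z^A_{m\tau}(x)=Z^A_\tau(mx),\qquad 0\le Z_\tau^A-Z_\tau^{A\cup\{y\}}\le1 .
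\end{equation}
Since $|f(y)-f(z)|^2\le d(y,z)\mathcal E(f)$, Bessel's inequality gives $\sum_j\varphi_j(y)^2/\lambda_j\le d(\rho,y)$. Integrating in $y$,
\begin{equation}\label{eq:trace}
Z_\tau(x)\le x^{1+\gamma}\,|\tau|\,H(\tau).
\end{equation}

\subsubsection{The Weyl function}

Suppose that $x$ is not one of the $\omega_j$. Put $\lambda=x^{1+\gamma}$ and $Q(f)=\mathcal E(f)-\lambda\int f^2d\mu$. The function
$$u_\tau=1+\sum_j\frac{\lambda\langle1,\varphi_j\rangle}{\lambda_j-\lambda}\varphi_j$$
is the only element of $\mathcal F$ which equals $1$ at $\rho$ and is $Q$-orthogonal to all functions vanishing at $\rho$. Define
\begin{equation}\label{eq:w}
w_\tau(x)=-Q(u_\tau)=\sum_j\frac{\lambda\lambda_j\langle1,\varphi_j\rangle^2}{\lambda_j-\lambda}.
\end{equation}
Counting the nonpositive directions of $Q$ in this orthogonal decomposition gives
\begin{equation}\label{eq:shift}
Z^\emptyset_\tau(x)=Z_\tau(x)+\one_{\{w_\tau(x)\ge0\}}.
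\end{equation}
Write $S\vee O$ for two trees glued at their roots. Then $Z_{S\vee O}=Z_S+Z_O$ and $w_{S\vee O}=w_S+w_O$. We also record two consequences of these formulas.
\begin{itemize}
\item[(W1)] If $\lambda|\tau|H(\tau)\le1/2$, then $\lambda_1\ge2\lambda$. Hence $w_\tau(x)$ and $\mathcal E(u_\tau)$ both lie in $[0,2\lambda|\tau|]$.
\item[(W2)] The function $m\mapsto w_{m\tau}(1)=m^{-\gamma}w_\tau(m)$ increases continuously from $0$ to $\infty$ on $(0,\omega_1)$. Here we use that $\varphi_1$ can be chosen nonnegative, so that $\langle1,\varphi_1\rangle>0$.
\end{itemize}

\subsection{Basic tools for stable trees}

The excursion measure of stable trees and its marked version are
$$\bn(d\tau)=c\int_0^\infty m^{\gamma-2}\,\P(mT\in d\tau)\,dm,\qquad \bM(d\tau,dy)=\bn(d\tau)\mu(dy),$$
where $c$ is such that $\bn[1-e^{-q|\tau|}]=q^{1/\alpha}$. We have $\bM(|\tau|\le x)=cx^\gamma/\gamma$, and we let $\bM_x$ be $\bM$ conditioned on $\{|\tau|\le x\}$. By scaling, a given positive number is $\bn$-a.e.\ not a frequency. We will use that $\bn(H>h)<\infty$ for $h>0$ \cite{DLG}, and that $H(T)$ has moments of all orders \cite{Ha}.

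\subsubsection{Spinal decomposition}\label{sec:spine}

Let $U$ be a subordinator with Laplace exponent $\alpha q^{\alpha-1}$. Given $U$, let $(t_i,\tau_i)$ be the atoms of a Poisson measure of intensity $dU_t\,\bn(d\tau)$. The \emph{block} $B_L$ is the segment $[0,L]$, rooted at $0$ and marked at $L$, with $\tau_i$ grafted at $t_i$ whenever $t_i\le L$. The process $L\mapsto|B_L|$ is a stable subordinator of index $\gamma$. By \cite[Theorem 4.5]{DLG},
\begin{equation}\label{eq:spine}
\bM=\int_0^\infty\P(B_L\in\cdot)\,dL .
\end{equation}
In particular, $\bM$ is invariant under exchange of the root and the marked point.

It also follows that the subtrees of $T$ hanging off the path from $\rho$ to a $\mu$-random leaf are independent rescaled copies of $T$, given the path, their positions and their masses. These masses $s_i$ have the Poisson--Dirichlet law $\mathrm{PD}(1-\gamma,\gamma)$ (see \cite[Corollary 10]{HPW}; for $\alpha=2$ this is classical). Hence
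\begin{equation}\label{eq:fine}
\E\sum_iF(s_i)=\gamma\int_0^1F(t)t^{\gamma-2}\,dt .
\end{equation}
Write $B\oplus\tau$ for $\tau$ grafted at the marked point of $B$.

\begin{lemma}\label{lem:block}
\emph{(i)} Let $L>0$ be a random length independent of the Poisson construction, and let $\tau'$ be independent of $B_L$ with law $\bM_x$. The total variation distance between the law of $B_L\oplus\tau'$ and $\bM_x$ tends to $0$ as $x\to\infty$.

\emph{(ii)} $\P(H(T)\le\varepsilon)>0$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
(i) We may assume that $L$ is deterministic. By \eqref{eq:spine}, the image of $\P(B_L\in\cdot)\otimes\bM$ under $\oplus$ is the restriction of $\bM$ to $\{d(\rho,y)>L\}$. So the law of $B_L\oplus\tau'$, restricted to trees of mass at most $x$, is dominated by $\bM_x$. This restriction has total mass $\E(1-|B_L|/x)_+^\gamma$, which tends to $1$.

(ii) For $L<\varepsilon/2$, with positive probability no tree grafted on $B_L$ is higher than $\varepsilon/2$ and $|B_L|>1$. Rescaling such a block to mass $1$ reduces its height, and we conclude by \eqref{eq:spine}.
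\end{proof}

The eigenvalue equation on a block reduces to one on its spine. Suppose that $x$ is not a frequency of any grafted tree, and set
$$V_x=\sum_{t_i\le L}w_{\tau_i}(x)\,\delta_{t_i}.$$
By (W1), this is a finite signed measure, continuous in total variation in a neighbourhood of $x$. Extend $f\in H^1(0,L)$ to $B_L$ by $f(t_i)u_{\tau_i}$ on $\tau_i$. The extension belongs to $\mathcal F$ by (W1). It is $Q$-orthogonal to the functions that vanish on the spine, and
\begin{equation}\label{eq:reduce}
Q(f)=\int_0^Lf'(t)^2\,dt-\int f^2\,dV_x .
\end{equation}

\subsubsection{Subtrees above a height}

The \emph{subtrees above $h$} are the closures of the components of $\{d(\rho,\cdot)>h\}$. In $T$ they are, given their masses, independent rescaled copies of $T$ \cite{Mie}. Under $\bn$, given the part of the tree below $h$, their roots and the subtrees themselves form a Poisson measure of intensity $L^h(dy)\bn(dS)$. Here the local time measures $L^h$ satisfy $\int_0^\infty L^hdh=\mu$ \cite[Section 4]{DLG}.

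For such a subtree $S$, let $y$ be its root and $O$ the closure of its complement. Mecke's formula gives
\begin{equation}\label{eq:mecke}
\bn\Big[\sum_{S\text{ above }h}F(S,O,y)\Big]=\int\bn(dS)\,\bn(dO)\,L^h_O(dy)\,F(S,O,y).
\end{equation}
Integrating in $h$, and then using scaling,
\begin{align}
\bn\Big[\int\ell(dy)F(\tau[y],O,y)\Big]&=\int\bn(dS)\,\bM(dO,dy)\,F(S,O,y),\label{eq:mecke2}\\
\E\int_0^\infty dh\sum_{S\text{ above }h}F(|S|)&=c\int_0^1F(t)\,t^{\gamma-2}(1-t)^{\gamma-1}dt.\label{eq:length}
\end{align}

\subsection{Reformulation as a dislocation-counting problem}

Let $\mathsf b$ be the most recent common ancestor of two independent $\mu$-random leaves of $T$. Root the closure of each component of $T\setminus\{\mathsf b\}$ at $\mathsf b$. These trees can be written $\Delta_iT_i$, where the $T_i$ are independent copies of $T$, independent of the masses $(\Delta_i)$. The masses have the following law.
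\begin{itemize}
\item If $\alpha=2$, there are three of them, with law $\mathrm{Dir}(\frac12,\frac12,\frac12)$.
\item If $\alpha<2$, then $(\Delta_1,\Delta_2,\Delta_3,\sum_{i\ge4}\Delta_i)$ has law $\mathrm{Dir}(\gamma,\gamma,\gamma,1-2\gamma)$. The last part is split according to an independent $\mathrm{PD}(1-\gamma,1-2\gamma)$ sequence.
\end{itemize}
See \cite{Al} for $\alpha=2$ and \cite[Section 3]{CRW} in general. We have used invariance under re-rooting for the component of $\rho$.

Set $X(m)=Z_T(m)$, so that $N(\lambda)-X(\lambda^\theta)\in\{0,1\}$. Set also $X_i=Z_{T_i}$ and
$$\eta(m)=Z_T^{\{\rho\}}(m)-Z_T^{\{\mathsf b\}}(m)=X(m)-\sum_iX_i(m\Delta_i).$$
Both counts in the middle belong to $\{Z_T^\emptyset(m)-1,Z_T^\emptyset(m)\}$. Together with \eqref{eq:trace}, this gives
\begin{equation}\label{eq:eta}
|\eta(m)|\le1\wedge\big(2m^{1+\gamma}H(T)\big),\qquad \|X(m)\|_p\le C_pm^{1+\gamma}\quad(p\ge1).
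\end{equation}

Repeat the construction in each $T_i$ with new random leaves, and so on. We obtain fragments $\Delta_uT_u$ indexed by words $u$. In each generation the $T_u$ are independent copies of $T$, independent of the masses $\Delta_u$ of that generation, and these masses sum to $1$. A subscript $u$ refers to quantities built from $T_u$.

Let $\psi(p)=\E\sum_i\Delta_i^p$, which is less than $1$ for $p>1$. Then $\E\sum_{|u|=n}X_u(m\Delta_u)\le Cm^{1+\gamma}\psi(1+\gamma)^n\to0$. Therefore
\begin{equation}\label{eq:count}
X(m)=\sum_u\eta_u(m\Delta_u),
\end{equation}
and the series converges absolutely in $L^1$. Each dislocation contributes $-1$, $0$ or $1$, and only the large ones contribute at all. The potential measure of this fragmentation is as follows.

\begin{lemma}\label{lem:pot}
Let $a_1=\gamma(1+\gamma)/(1-\gamma)$ and $a_2=2\gamma(1-2\gamma)/(1-\gamma)$. For measurable $f\ge0$,
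$$\mathcal Uf(m):=\E\sum_uf(m\Delta_u)=f(m)+a_1m\int_0^m\frac{f(x)}{x^2}dx+a_2m^\gamma\int_0^m\frac{f(x)}{x^{1+\gamma}}dx .$$
\end{lemma}

\begin{proof}
A size-biased pick from $\mathrm{PD}(1-\gamma,1-2\gamma)$ has law $\mathrm{Beta}(\gamma,2-3\gamma)$. The moments of Beta laws then give, for $p>1$ and every $\alpha\in(1,2]$,
$$\psi(p)=\frac{3\gamma}{p+\gamma}+\frac{\gamma(1-2\gamma)}{(p+\gamma)(p+\gamma-1)}.$$
Hence
$$\sum_{n\ge0}\psi(p)^n=\frac{(p+\gamma)(p+\gamma-1)}{(p-1)(p-\gamma)}=1+\frac{a_1}{p-1}+\frac{a_2}{p-\gamma}.$$
This is the claim for $f(x)=x^p$, and these moments determine the measure $\E\sum_u\delta_{\Delta_u}$ on $(0,1]$.
\end{proof}

\section{Analysis of the eigenvalue counting function}\label{sec:global}

Let $g(m)=\E X(m)$. We proceed in three steps:
\begin{enumerate}
\item Evaluate $g$ up to a bounded error.
\item Show that the first dislocations contribute $o(\sqrt m)$ to $X(m)-g(m)$.
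\item Show that the variance of $X(m)$ is at least of order $m$.
\end{enumerate}

\subsection{Evaluation of the mean}

Set $\bar g(m)=g(m)-c_1m$.

\begin{proposition}\label{prop:mean}
There is a constant $c_2$, equal to $0$ if $\alpha=2$, such that for all $m>0$,
$$|\bar g(m)-c_2m^\gamma|\le C,\qquad|\bar g(m)|\le C(m\wedge m^\gamma).$$
If $\alpha<2$, then $c_2>0$ and
\begin{equation}\label{eq:cancel}
\int_0^\infty\bar g(x)x^{\gamma-2}\,dx=0 .
\end{equation}
\end{proposition}

Theorem \ref{thm:mean} follows by taking $m=\lambda^\theta$.

\begin{proof}
Let $\bar\eta=\E\eta$, so that $|\bar\eta(x)|\le C(1\wedge x^{1+\gamma})$. By \eqref{eq:count}, $g=\mathcal U\bar\eta$. Letting $m\to\infty$ in Lemma \ref{lem:pot} identifies $c_1=a_1\int_0^\infty\bar\eta(x)x^{-2}dx$. Hence
\begin{equation}\label{eq:gbar}
\bar g(m)=\bar\eta(m)-a_1m\int_m^\infty\frac{\bar\eta(x)}{x^2}dx+a_2m^\gamma\int_0^m\frac{\bar\eta(x)}{x^{1+\gamma}}dx .
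\end{equation}
The two bounds follow, with $c_2=a_2\int_0^\infty\bar\eta(x)x^{-1-\gamma}dx$. Note that $a_2=0$ if $\alpha=2$.

Now let $\alpha<2$. Integrate \eqref{eq:gbar} against $m^{\gamma-2}dm$. By Fubini's theorem the result is $\int_0^\infty\bar\eta(x)x^{\gamma-2}dx$ multiplied by
$$1-\frac{a_1}\gamma+\frac{a_2}{1-2\gamma}=1-\frac{1+\gamma}{1-\gamma}+\frac{2\gamma}{1-\gamma}=0 .$$
This proves \eqref{eq:cancel}.

It remains to prove that $c_2>0$. For a marked tree $(\tau,y)$ let $\zeta=Z_\tau(1)-Z_\tau^{[\rho,y]}(1)\ge0$. Let $\bar\zeta(m)$ be its mean for $mT$ marked at a $\mu$-random leaf. By \eqref{eq:fine} and \eqref{eq:cancel},
\begin{align*}
\bar\zeta(m)&=g(m)-\gamma\int_0^1g(mt)t^{\gamma-2}dt\\
&=\bar g(m)+\gamma m^{1-\gamma}\int_m^\infty\bar g(x)x^{\gamma-2}dx=\frac{1-\gamma}{1-2\gamma}\,c_2m^\gamma+O(1).
\end{align*}
So it is enough to show that $\bar\zeta$ is unbounded.

Consider \eqref{eq:reduce} for $B_1$, with $x=1$ and $f(t)=t(1-t)$. By (W2), we can make it negative by grafting one more tree in $(1/3,2/3)$. Adding a point to a Poisson measure is an absolutely continuous operation, so $Q(f)<0$ with some probability $p_0>0$. On that event, $Z_{B_1}^{\{0,1\}}(1)\ge Z_{B_1}^{[0,1]}(1)+1$.

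For an integer $L$, impose Dirichlet conditions at the points $1,\dots,L$ of the spine of $B_L\oplus\tau'$. This shows that $\zeta$ is at least the number of unit blocks for which the above event occurs. By Lemma \ref{lem:block}(i), $\liminf_{x\to\infty}\bM_x[\zeta]\ge p_0L$. Since $\bM_x[\zeta]$ is an average of $\bar\zeta$ and $L$ is arbitrary, $\bar\zeta$ is unbounded.
\end{proof}

\subsection{Concentration of $X(m)-g(m)$}

Set $Y(m)=X(m)-g(m)$. Because $\sum_i\Delta_i=1$, the linear part of $g$ cancels in the centred variable
$$D(m):=Y(m)-\sum_iY_i(m\Delta_i)=\eta(m)+\sum_i\bar g(m\Delta_i)-\bar g(m).$$
For every $n$,
\begin{equation}\label{eq:expand}
Y(m)=\sum_{|u|<n}D_u(m\Delta_u)+\sum_{|u|=n}Y_u(m\Delta_u).
\end{equation}

\begin{lemma}\label{lem:D}
There is $b\in(0,1/2)$ such that $\|D(m)\|_p\le C_p(m\wedge m^b)$ for all $p\ge1$ and $m>0$.
\end{lemma}

\begin{proof}
For $m\le1$, use \eqref{eq:eta} and $|\bar g(x)|\le Cx$. If $\alpha=2$, then $D$ is bounded. So let $\alpha<2$ and $m\ge1$, and fix $b$ with $\max(\gamma,(1-\gamma)/2)<b<1/2$. All the terms of $D(m)$ other than $\sum_{i\ge4}\bar g(m\Delta_i)$ are $O(m^\gamma)$.

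Let $G$ be a Gamma variable with parameter $(1-2\gamma)/(1-\gamma)$. Given $G$, let $(J_i)$ be the ranked atoms of a Poisson measure of intensity $G\,\frac{1-\gamma}{\Gamma(\gamma)}x^{\gamma-2}e^{-x}dx$. By \cite[Proposition 21]{PY}, $J=\sum_iJ_i$ is Gamma with parameter $1-2\gamma$, and $(J_i/J)$ is an independent $\mathrm{PD}(1-\gamma,1-2\gamma)$ sequence. So the law of $(\Delta_i)_{i\ge4}$ has density $Ce^J(1-J)^{3\gamma-1}\one_{\{J<1\}}$ with respect to that of $(J_i)$. This density is in $L^q$ for some $q>1$. By H\"older's inequality, it suffices to bound all even moments of $\sum_i\bar g(mJ_i)$.

Given $G$, the $k$-th cumulant of this sum is a constant times
$$G\int_0^\infty\bar g(mx)^kx^{\gamma-2}e^{-x}dx .$$
For $k\ge2$ this is $O(Gm^{kb})$, because $|\bar g(x)|\le Cx^b$ and $kb+\gamma>1$. For $k=1$, \eqref{eq:cancel} lets us replace $e^{-x}$ by $e^{-x}-1$. The first cumulant is then at most
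$$CGm^\gamma\int_0^\infty x^{2\gamma-2}(1-e^{-x})\,dx=O(Gm^b)$$
in absolute value. Since $G$ has all moments, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:var}
There is $\sigma\ge0$ such that $v(m):=\E Y(m)^2=\sigma^2m+o(m)$. Moreover, $\|Y(m)\|_p\le C_p\sqrt m$ for all $p\ge2$ and $m>0$.
\end{proposition}

\begin{proof}
Write $\mathcal Pf(m)=\E\sum_if(m\Delta_i)$. The sum $\sum_iY_i(m\Delta_i)$ has second moment $\mathcal Pv(m)$. It is orthogonal to $D(m)-\eta(m)$, which is a function of the masses. As $|\eta|\le1$, the function $r=v-\mathcal Pv$ satisfies
\begin{equation}\label{eq:r}
|r(m)|\le\E D(m)^2+2\sqrt{\mathcal Pv(m)} .
\end{equation}
By \eqref{eq:eta}, $v(m)\le Cm^{2+2\gamma}$. Hence $\mathcal P^nv\to0$ and $|r(m)|\le Cm^{1+\gamma}$, so that $v=\mathcal Ur$ and $v(m)\le Cm^{1+\gamma}$. Inserting this bound in \eqref{eq:r} gives $|r(m)|\le Cm^{b'}$ for $m\ge1$, where $b'=\max(2b,(1+\gamma)/2)\in(\gamma,1)$. Lemma \ref{lem:pot} now yields
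$$v(m)=\sigma^2m+O(m^{b'}),\qquad\sigma^2=a_1\int_0^\infty r(x)x^{-2}dx .$$
In particular, $v(m)\le Cm$ for all $m$.

Let $p>2$ and $A=\sup_{m\le m_0}m^{-p/2}\E|Y(m)|^p$, which is finite for each $m_0$ by \eqref{eq:eta}. Rosenthal's inequality, applied conditionally on the masses of generation $n$, gives for $m\le m_0$
$$\E\Big|\sum_{|u|=n}Y_u(m\Delta_u)\Big|^p\le C_pm^{p/2}\big(1+A\,\psi(p/2)^n\big).$$
By the same inequality and Lemma \ref{lem:D}, each generation of the first sum in \eqref{eq:expand} has $L^p$ norm at most $C_p\sqrt m$. So $A\le C_{p,n}+C_p\psi(p/2)^nA$, with constants that do not depend on $m_0$. We conclude by choosing $n$ with $C_p\psi(p/2)^n\le1/2$.
\end{proof}

\subsection{Positivity of the variance}

We bound the variance from below by isolating many conditionally independent pieces. This device is familiar in geometric probability, see \cite{AB}. It works here because the rest of the tree can alter the effect of a piece by at most one eigenvalue.

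\begin{proposition}\label{prop:pos}
One has $\sigma>0$.
\end{proposition}

\begin{proof}
Let $X'$ be an independent copy of $X$, and set
$$v_0(x)=\tfrac12\,\E\big(|X(x)-X'(x)|-1\big)_+^2 .$$
By \eqref{eq:trace} and Lemma \ref{lem:block}(ii), $\P(X(x)=0)>0$ for every $x$. Also $\P(X(x)\ge2)>0$ for large $x$. So we can fix $m_0$ such that $v_0>0$ on $[m_0/2,m_0]$.

Let $m>m_0$ and $\tau=mT$. Remove from $\tau$ the path from the root to a $\mu$-random leaf. Do the same in every resulting subtree of mass greater than $m_0$, and continue for $n$ rounds in all. Let $S_i$ be the subtrees that remain. Let $\mathcal G$ be generated by the removed paths and by the positions and masses of the $S_i$. By Section \ref{sec:spine} and induction on $n$, given $\mathcal G$ the $S_i$ are independent rescaled copies of $T$.

Each $S_i$ meets the rest of the tree only at its root. Imposing a Dirichlet condition there and using \eqref{eq:basic}, we get
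$$Z_\tau(1)=Z_{S_i}(1)+R_i+e_i,$$
where $e_i\in\{0,1\}$ and $R_i$ is conditionally independent of $S_i$. Thus $\E[Z_\tau(1)\mid\mathcal G,S_i]$ is the sum of $Z_{S_i}(1)$, a $\mathcal G$-measurable term and a term in $[0,1]$. Comparing two conditionally independent copies shows that its conditional variance is at least $v_0(|S_i|)$. After centring, these projections are orthogonal given $\mathcal G$. By Bessel's inequality,
$$v(m)\ge\E\sum_iv_0(|S_i|)=m\,\E\big[v_0(m_n)/m_n\big],$$
where $m_n$ is the mass of the subtree $S_i$ containing an independent $\mu$-random leaf.

By \eqref{eq:fine}, $(\log(m/m_n))_{n\ge1}$ is a random walk with exponential steps of parameter $\gamma$, stopped when $m_n\le m_0$. By lack of memory, given that it has stopped by round $n$, the ratio $m_n/m_0$ has density $\gamma t^{\gamma-1}$ on $(0,1)$. Letting $n\to\infty$, we obtain
$$\frac{v(m)}m\ge\gamma m_0^{-\gamma}\int_0^{m_0}v_0(x)x^{\gamma-2}dx>0 ,$$
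and the right-hand side does not depend on $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

By Proposition \ref{prop:mean}, $\bar g(m)=o(\sqrt m)$ for every $\alpha$. So we may replace $N(\lambda)-c_1\lambda^\theta$ by $Y(m)$, where $m=\lambda^\theta$. Fix $n$ in \eqref{eq:expand}. For $k<n$, Lemma \ref{lem:D} and dominated convergence give
$$\frac1m\E\Big(\sum_{|u|=k}D_u(m\Delta_u)\Big)^2\le C\,\E\sum_{|u|=k}\min\big(\Delta_u,m^{2b-1}\Delta_u^{2b}\big)\xrightarrow[m\to\infty]{}0 .$$
Given the masses of generation $n$, the second sum in \eqref{eq:expand} has independent centred terms. Its conditional variance divided by $m$ tends to $\sigma^2>0$, again by dominated convergence. The third absolute moments of its terms add up to at most $Cm^{3/2}\sum_{|u|=n}\Delta_u^{3/2}$. By the Berry--Esseen theorem,
$$\limsup_{m\to\infty}\big|\P(Y(m)\le z\sigma\sqrt m)-\Phi(z)\big|\le C\psi(3/2)^n\qquad(z\in\R),$$
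where $\Phi$ is the standard normal distribution function. Letting $n\to\infty$ proves the central limit theorem. Convergence of moments follows from Proposition \ref{prop:var}.

Fix $\varepsilon>0$. The moment bounds and the Borel--Cantelli lemma give $X(m)-c_1m=O(m^{1/2+\varepsilon})$ almost surely along the integers, and hence for all $m$ by monotonicity. Since $\sigma>0$, the event $|X(m)-c_1m|\ge m^{1/2-\varepsilon}$ has probability tending to $1$. So it occurs almost surely for infinitely many integers $m$. This gives the last assertion. \qed

\section{Local statistics}\label{sec:local}

For a tree $\tau$, let $\xi^\tau_x=\sum_j\delta_{\omega_j(\tau)-x}$. Define $\tilde\xi^\tau_x$ in the same way from the frequencies with no Dirichlet condition; it does not depend on the root. For families of random point measures indexed by $x$, write $\xi\approx\xi'$ if
$$\P\big(\xi_x((s,s'])\ne\xi'_x((s,s'])\big)\xrightarrow[x\to\infty]{}0\qquad\text{for all }s<s'.$$
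Consider a pair of random trees $(S,O)=(t\hat S,t'\hat O)$, where $|\hat S|=|\hat O|=1$. We call it \emph{regular} if the law of $((t,t'),\hat S,\hat O)$ is absolutely continuous with respect to $\pi\otimes\bp\otimes\bp$, for some law $\pi$ on $(0,\infty)^2$ whose two marginals have densities.

As in Minami's scheme \cite{Min}, Theorem \ref{thm:poisson} rests on a decoupling statement and a bound on close pairs.

\begin{proposition}[Decoupling]\label{prop:cut}
If $(S,O)$ is regular, then $\tilde\xi^{S\vee O}\approx\xi^S+\tilde\xi^O$.
\end{proposition}

\begin{proposition}[Close pairs]\label{prop:pairs}
Let $\Pi(n,\varepsilon)$ be the number of $j$ such that $\omega_j(T)\in[n,2n]$ and $\omega_{j+1}(T)-\omega_j(T)\le\varepsilon$. Then
$$\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \frac1n\,\E\,\Pi(n,\varepsilon)=0 .$$
\end{proposition}

We first deduce the theorem. The propositions are proved in Sections \ref{sec:cut} and \ref{sec:pairs}.

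\subsection{Proof of Theorem \ref{thm:poisson}}

We will use the following fact twice. If $Z$ is nondecreasing and $Z(x)/x\to c_1$, then for $0<t_0<t_1$ and $s<s'$,
\begin{equation}\label{eq:avg}
\int_{t_0}^{t_1}\big(Z(t(x+s'))-Z(t(x+s))\big)dt\xrightarrow[x\to\infty]{}c_1(s'-s)\int_{t_0}^{t_1}t\,dt .
\end{equation}
Indeed, the derivative in $x$ of $\int_{t_0}^{t_1}Z(tx)dt=x^{-1}\int_{t_0x}^{t_1x}Z$ tends to $c_1(t_1^2-t_0^2)/2$.

Fix a step function $f:\R\to[0,\infty]$, built on finitely many intervals $(s,s']$ and vanishing outside $I=(-s_0,s_0]$. Constants may now depend on $f$. Set
$$a=c_1\int(1-e^{-f}),\qquad\phi_x(t)=\E\exp\big(-\xi_x^{tT}(f)\big),\quad t\in(0,1).$$

\medskip\noindent\textbf{Step 1: one small fragment.}
We claim that there is a positive nondecreasing function $\beta$ with $\beta(0+)=0$ such that every weak-$*$ limit point $\phi$ of $\phi_x$ in $L^\infty(0,1)$, as $x\to\infty$, satisfies
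\begin{equation}\label{eq:small}
\int_0^\delta|1-\phi(t)-at|\,t^{\gamma-2}dt\le\delta^\gamma\beta(\delta),\qquad0<\delta\le1/2 .
\end{equation}
For any point measure $\xi$,
$$0\le\xi(1-e^{-f})-\big(1-e^{-\xi(f)}\big)\le(\xi(I)-1)_+ .$$
Apply \eqref{eq:avg} to $Z=g$. It follows that $at-1+\phi(t)\ge0$ a.e., and that the integral of this function over $[\delta,2\delta]$ is at most
$$\limsup_{x\to\infty}\int_\delta^{2\delta}\E\big(\xi_x^{tT}(I)-1\big)_+dt .$$
The quantity $(\xi_x^{tT}(I)-1)_+$ counts the $j$ such that both $\omega_j(T)$ and $\omega_{j+1}(T)$ lie in $(t(x-s_0),t(x+s_0)]$. For large $x$, such a $j$ satisfies $\omega_j\in[\delta x/2,4\delta x]$ and $\omega_{j+1}-\omega_j\le4s_0\delta$. It is counted for a set of $t$ of length at most $C\delta/x$. By Proposition \ref{prop:pairs}, the last display is $o(\delta^2)$ as $\delta\to0$. Summing over dyadic intervals gives \eqref{eq:small}.

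\medskip\noindent\textbf{Step 2: cutting $T$ into small fragments.}
Fix $\delta\le1/2$ and $h_0=\delta^\gamma\sqrt{\beta(\delta)}$. Let $h$ be uniform on $[h_0,2h_0]$ and independent of $T$. Among the subtrees of mass at most $\delta$ above the heights $h,2h,3h,\dots$, consider those that are maximal for inclusion. Keep the $K$ heaviest, $S_1,\dots,S_K$, where $K$ is the least integer such that the others have total mass at most $\delta$. Write $t_i=|S_i|$. By the branching property at the heights $h,2h,\dots$, the $S_i$ are independent rescaled copies of $T$, given $K$ and the $t_i$.

Let $O_k$ be the closure of $T\setminus(S_1\cup\dots\cup S_k)$, and let $R=O_K$. We need three properties.

\smallskip
(a) \emph{$\E|R|\to0$ as $\delta\to0$.} A leaf belongs to one of the maximal subtrees if its height exceeds $2h_0$ and its ancestor at distance $2h_0$ carries a mass at most $\delta$. Rescale $T$ by a factor in $[1,2]$ and use \eqref{eq:spine}. This shows that the condition fails for a $\mu$-random leaf with probability at most
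$$\frac{4h_0+\P(|B_{4h_0}|>\delta)\,\bM(|\tau|\le2)}{\bM(1\le|\tau|\le2)} .$$
This tends to $0$ because $h_0=o(\delta^\gamma)$.

\smallskip
(b) \emph{For $F\ge0$, $\E\sum_{i\le K}F(t_i)\le Ch_0^{-1}\int_0^\delta F(t)t^{\gamma-2}dt$.} The random set $\{h,2h,\dots\}$ has intensity at most $2/h_0$, so this follows from \eqref{eq:length}.

\smallskip
(c) \emph{On $\{K\ge k\}$, $k\ge1$, the vector $(t_1,\dots,t_k)$ has a density, and $(S_k,O_k)$ is regular when $O_k$ is rooted at the root $y_k$ of $S_k$.} To see this, rescale $T$ by an independent factor uniform on $[1,2]$, and rescale $h$ accordingly. After rescaling, the law of $(h,O_0)$ is absolutely continuous with respect to $dh\otimes\bn$. Suppose that the law of $(h,S_1,\dots,S_{k-1},O_{k-1})$ is absolutely continuous with respect to $dh\otimes\bn^{\otimes k}$. The tree $S_k$ is a subtree of $O_{k-1}$ above some height $jh$. By \eqref{eq:mecke}, the law of $(h,S_1,\dots,S_k,O_k,y_k)$ is then absolutely continuous with respect to
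$$dh\ \bn(dS_1)\cdots\bn(dS_k)\ \bn(dO)\sum_{j\ge1}L_O^{jh}(dy).$$
Forgetting $y_k$ continues the induction. Forgetting $h$ instead, and using $\int L^{jh}dh=\mu/j$, gives absolute continuity with respect to $\bn^{\otimes k}\otimes\bM$. Now re-root $O_k$ at $y_k$ and scale back to total mass $1$. We find that the joint law of $(t_1,\dots,t_k)$ and of the $k+1$ normalised trees is absolutely continuous with respect to $\mathrm{Leb}\otimes\bp^{\otimes(k+1)}$. This proves (c).

\medskip\noindent\textbf{Step 3: convergence to the Poisson process.}
By (c) and Proposition \ref{prop:cut}, applied successively to $O_{k-1}=S_k\vee O_k$,
$$\tilde\xi^T\approx\sum_{i\le K}\xi^{S_i}+\tilde\xi^R .$$
On $\{K\ge1\}$, the proof of (c) shows that the normalised tree $\hat R$ satisfies the Weyl law, and that $|R|$ has a conditional density given $\hat R$. Approximate this density in $L^1$ by step functions and apply \eqref{eq:avg} to $Z=Z^\emptyset_{\hat R}$. Since also $\P(K=0)\le\E|R|$, we get $\limsup_x\P(\tilde\xi_x^R(I)>0)\le C\,\E|R|$. Therefore
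\begin{equation}\label{eq:prod}
\limsup_{x\to\infty}\Big|\E e^{-\tilde\xi_x^T(f)}-\E\prod_{i\le K}\phi_x(t_i)\Big|\le C\,\E|R| .
\end{equation}

Take any sequence $x\to\infty$ along which $\phi_x$ converges weakly-$*$, say to $\phi$. The tensor powers of $\phi_x$ then converge weakly-$*$ as well. By (c), $\E\prod_i\phi_x(t_i)\to\E\prod_i\phi(t_i)$. By (b) and \eqref{eq:small},
$$\Big|\E\prod_i\phi(t_i)-e^{-a}\Big|\le\E\sum_i|\phi(t_i)-e^{-at_i}|+a\,\E|R|\le C\big(\sqrt{\beta(\delta)}+\delta+\E|R|\big).$$
Let $\delta\to0$ and use (a). By weak-$*$ compactness, $\E e^{-\tilde\xi^T_x(f)}\to e^{-a}$ as $x\to\infty$. This is the first assertion of the theorem.

\medskip\noindent\textbf{Step 4: spacings.}
We show that
\begin{equation}\label{eq:ergodic}
\frac1n\int_0^ne^{-\tilde\xi^T_x(f)}dx\xrightarrow[n\to\infty]{L^2}e^{-a}.
\end{equation}
The mean converges by Step 3. For the second moment, write
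$$\E e^{-\xi_x^{tT}(f)-\xi_{x'}^{tT}(f)}=\phi_x(t)+\phi_{x'}(t)-1+e_{x,x'}(t),\qquad0\le e_{x,x'}(t)\le\E\big[\xi_x^{tT}(I)\,\xi_{x'}^{tT}(I)\big].$$
We have $\int_0^n\xi_x^{tT}(I)dx\le2s_0X(t(n+s_0))$. Also $\|X(m)\|_2\le Cm$ for all $m$, by \eqref{eq:eta} and Propositions \ref{prop:mean} and \ref{prop:var}. So the average of $e_{x,x'}(t)$ over $(x,x')\in[0,n]^2$ is at most $Ct^2$.

The analogue of \eqref{eq:prod} holds for two windows as $x,x'\to\infty$. Dropping the terms $e_{x,x'}(t_i)$ from the product changes its average by at most $C\,\E\sum_it_i^2\le C\delta$. The functions $\phi_x+\phi_{x'}-1$ take values in $[-1,1]$. Their weak-$*$ limit points satisfy \eqref{eq:small} with $2a$ and $2\beta$ in place of $a$ and $\beta$. Arguing as in Step 3, the second moment tends to $e^{-2a}$, which proves \eqref{eq:ergodic}.

Take $f=\infty$ on $(0,s]$ and $0$ elsewhere, and write $\tilde\omega_j=\tilde\lambda_j^\theta$. By the Weyl law the gap containing $n$ is $o(n)$, so \eqref{eq:ergodic} reads
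$$\frac1n\sum_{\tilde\omega_j\le n}(\tilde\omega_{j+1}-\tilde\omega_j-s)_+\longrightarrow e^{-c_1s}\qquad\text{in probability.}$$
The left side is convex in $s$, so its right derivative converges too. That is, $n^{-1}\#\{j:\tilde\omega_j\le n,\ \tilde\omega_{j+1}-\tilde\omega_j>s\}\to c_1e^{-c_1s}$ in probability. One more use of the Weyl law gives the second assertion. \qed

\subsection{Decoupling: proof of Proposition \ref{prop:cut}}\label{sec:cut}

The point is that the Weyl function of a large tree is determined near its root. We use the following form of Furstenberg's theorem, which needs no moment assumption \cite[Part A, Theorems III.3.1 and III.4.3]{BL}. Let $M_1,M_2,\dots$ be i.i.d.\ in $SL_2(\R)$, acting on the projective line $\R\cup\{\infty\}$. Suppose that their support generates an unbounded semigroup and leaves no nonempty finite set invariant. Then there is a random point $W$, whose law has no atoms, such that
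\begin{equation}\label{eq:furst}
M_1\cdots M_k\cdot z\xrightarrow[k\to\infty]{}W\quad\text{in probability, uniformly in }z .
\end{equation}

\begin{lemma}\label{lem:memory}
Let $q_\varepsilon(m)=\sup_{z\in\R}\P(|w_{mT}(1)-z|<\varepsilon)$.

\emph{(i)} For all $s\in\R$ and $\varepsilon>0$, $\bM_x\big(|w_\tau(1+s/x)-w_\tau(1)|>\varepsilon\big)\to0$ as $x\to\infty$.

\emph{(ii)} $\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}\bM_x[q_\varepsilon(|\tau|)]=0$.
\end{lemma}

\begin{proof}
For a block $B_L$ and a frequency $\omega$, let $M(\omega)\in SL_2(\R)$ be the matrix which sends $(u'(L),u(L))$ to $(u'(0),u(0))$ for every solution of $u''=-uV_\omega$ on $[0,L]$. It is almost surely continuous at $\omega=1$.

Let $\tau=B_L\oplus\tau'$. By \eqref{eq:reduce}, the restriction of $u_\tau$ to $[0,L]$ is such a solution, with $u'(L)=w_{\tau'}(\omega)u(L)$, $u(0)=1$ and $u'(0)=w_\tau(\omega)$. Hence
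\begin{equation}\label{eq:mobius}
w_{B_L\oplus\tau'}(\omega)=M(\omega)\cdot w_{\tau'}(\omega).
\end{equation}

Let $L$ be exponential with mean $1$. We check the hypotheses of \eqref{eq:furst} for the law of $M(1)$. As $L\to0$, the total variation of $V_1$ on $[0,L]$ tends to $0$. By (W2), we may graft one more tree whose Weyl function is close to any given $v>0$. So the support of $M(1)$ contains all the translations $z\mapsto z+v$, $v>0$. These form an unbounded family, and the only nonempty finite set they preserve is $\{\infty\}$. But $M(1)$ does not fix $\infty$ when $L$ is small, because the solution with $(u'(L),u(L))=(1,0)$ has $u(0)=-L(1+o(1))$.

Take an infinite sequence of independent blocks of this kind, and let $W$ be given by \eqref{eq:furst}. It is almost surely finite. Let $B$ be the concatenation of the first $k$ blocks, and let $\tau'$ be independent of all the blocks, with law $\bM_x$. By Lemma \ref{lem:block}(i), for fixed $k$ we may replace $\bM_x$ by the law of $\tau=B\oplus\tau'$. By \eqref{eq:mobius}, the continuity of the matrices at $\omega=1$ and the uniformity in \eqref{eq:furst},
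\begin{equation}\label{eq:close}
\lim_{k\to\infty}\limsup_{x\to\infty}\P\big(|w_\tau(1+s/x)-W|>\varepsilon\big)=0
\end{equation}
for every $s$, including $s=0$. This proves (i).

The variable $|\tau'|/x$ has a density which does not depend on $x$. So for fixed $k$, the total variation distance between $(W,|B|+|\tau'|)$ and $(W,|\tau'|)$ tends to $0$. The coordinates of the second pair are independent. With \eqref{eq:close}, this gives for any measurable function $z(\cdot)$
$$\limsup_{x\to\infty}\bM_x\big(|w_\tau(1)-z(|\tau|)|<\varepsilon\big)\le\sup_{z'\in\R}\P(|W-z'|<2\varepsilon).$$
Choose a measurable rational-valued $z(m)$ which achieves at least half of the supremum $q_\varepsilon(m)$. Since $W$ has no atoms, (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Convergence of probabilities to $0$ is preserved by an absolutely continuous change of measure. So we may assume that the law of $((t,t'),\hat S,\hat O)$ is $\pi\otimes\bp\otimes\bp$. Then, for each $m_0$, the law of $S$ restricted to $\{|S|\le m_0\}$ is absolutely continuous with respect to the law of the tree under $\bM_{m_0}$. The same holds for $O$. Scaling by $x$ maps $\bM_{m_0}$ to $\bM_{xm_0}$.

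By Lemma \ref{lem:memory}(i), the variations of $w_{xS}$ and of $w_{xO}$ between $1$ and $1+s/x$ therefore tend to $0$ in probability. Given $(t,t')$, the trees $S$ and $O$ are independent. So both $\P(|w_{xO}(1)|<\varepsilon)$ and $\P(|w_{xS}(1)+w_{xO}(1)|<\varepsilon)$ are at most $\E q_\varepsilon(xt')$. By Lemma \ref{lem:memory}(ii), this tends to $0$ as $x\to\infty$ and then $\varepsilon\to0$.

Recall that $w_{xS}(1+s/x)=x^{-\gamma}w_S(x+s)$. With probability tending to $1$, each of $w_O$ and $w_S+w_O$ thus has the same sign at $x+s$ as at $x$. By \eqref{eq:shift}, $\tilde\xi^O\approx\xi^O$ and $\tilde\xi^{S\vee O}\approx\xi^S+\xi^O$.
\end{proof}

\subsection{Close pairs: proof of Proposition \ref{prop:pairs}}\label{sec:pairs}

We combine interlacing with spectral averaging, as Combes, Germinet and Klein \cite{CGK} do for the Anderson model. There is no random potential here, and we average instead over the mass of a small subtree.

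Let $\varepsilon\le n$. For a tree $\tau$, let $\mathcal J(\tau)$ be the set of $j$ such that $\omega_j\in[1/2,2]$ and $\omega_{j+1}-\omega_j\le\varepsilon/n$. For $m\in[n,2n]$ we have $\#\mathcal J(mT)\ge\Pi(n,\varepsilon)$. Since $\bn(n\le|\tau|\le2n)$ is a constant times $n^{\gamma-1}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}n^{-\gamma}\,\bn\big[\#\mathcal J;\,|\tau|\le2n\big]=0 .
\end{equation}
Set
$$\chi(S)=|S|^{1-\gamma}\one_{\{Z_S(3)=0\}},\qquad\Theta(z)=\int_{[\rho,z]}\chi(\tau[y])\,\ell(dy),\qquad e(z)=\sum_{\omega_j\le2}\varphi_j(z)^2 .$$
For $\kappa>0$, we have $1\le\Theta/\kappa+\one_{\{\Theta<\kappa\}}$. Integrating against $\sum_{j\in\mathcal J}\varphi_j^2\,d\mu$ gives
\begin{equation}\label{eq:split}
\#\mathcal J\le\frac1\kappa\int\ell(dy)\,\chi(\tau[y])\sum_{j\in\mathcal J}\int_{\tau[y]}\varphi_j^2\,d\mu+\int\one_{\{\Theta(z)<\kappa\}}\,e(z)\,\mu(dz).
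\end{equation}
We integrate the two terms under $\bn$ on $\{|\tau|\le2n\}$.

\medskip\noindent\textbf{The first term.}
By \eqref{eq:mecke2} and the choice of $\chi$, its integral is at most
\begin{equation}\label{eq:first}
\frac c\kappa\int\bM(dO,dy)\one_{\{|O|\le2n\}}\ \E\int_0^{\omega_1(T)/3}\frac{dt}t\sum_{j\in\mathcal J(O\oplus tT)}\int_{tT}\varphi_j^2\,d\mu ,
\end{equation}
where the $\varphi_j$ are the eigenfunctions of $O\oplus tT$. Fix $O$, $y$ and $T$, and write $\omega_j(t)$, $\lambda_j(t)$ for the frequencies and eigenvalues of $O\oplus tT$. For $t<\omega_1(T)/3$, the tree $tT$ has no frequency in $[0,3]$. So \eqref{eq:basic} gives
\begin{equation}\label{eq:interlace}
0\le Z_{O\oplus tT}(\omega)-Z_O^{\{\rho,y\}}(\omega)\le1,\qquad\omega\le3 .
\end{equation}
If $j\in\mathcal J$, the interval $[\omega_j(t),\omega_{j+1}(t)]$ must therefore contain a jump of $Z_O^{\{\rho,y\}}$. Thus $\omega_j(t)$ belongs to the set $A$ of those $\omega\in[1/2,2]$ for which $[\omega,\omega+\varepsilon/n]$ contains such a jump. The set $A$ does not depend on $t$, and $\mathrm{Leb}(A)\le(\varepsilon/n)Z_O(3)$. We enlarge the sum in \eqref{eq:first} to all $j$ with $\omega_j(t)\in A$. It then does not depend on the choice of eigenbasis.

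Identify functions on $tT$ with functions on $T$. The Rayleigh quotient of $O\oplus tT$ is
$$\frac{\mathcal E_O(f)+t^{-\gamma}\mathcal E_T(f)}{\int_Of^2d\mu+t\int_Tf^2d\mu},$$
on a space which does not depend on $t$. It is nonincreasing and analytic in $t$. By Rellich's theorem \cite[Chapter VII]{Ka}, the $\lambda_j(t)$ are continuous and piecewise analytic, with piecewise analytic eigenfunctions. Differentiating the quotient at an eigenfunction gives
$$-t\lambda_j'(t)=\gamma\,\mathcal E_{tT}(\varphi_j)+\lambda_j(t)\int_{tT}\varphi_j^2\,d\mu .$$
When $\omega_j(t)\ge1/2$, it follows that
$$\int_{tT}\varphi_j^2d\mu\le-(1+\gamma)\,t\,\frac{\omega_j'(t)}{\omega_j(t)}\le-3t\,\omega_j'(t).$$
By \eqref{eq:interlace}, each level $\omega\le2$ is crossed by at most one of the nonincreasing functions $\omega_j(\cdot)$. Changing variables, the integral over $t$ in \eqref{eq:first} is at most $3\,\mathrm{Leb}(A)$. Hence \eqref{eq:first} is at most
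$$\frac{C\varepsilon}{\kappa n}\int_0^{2n}m^{\gamma-1}g(3m)\,dm\le\frac{C\varepsilon}\kappa\,n^\gamma .$$

\medskip\noindent\textbf{The second term.}
Its integral is $\bM[\one_{\{\Theta<\kappa\}}e;\,|\tau|\le2n]$, with $\Theta$ and $e$ evaluated at the marked point $z$. If $e(z)>0$, the function $f=e(z)^{-1/2}\sum_{\omega_j\le2}\varphi_j(z)\varphi_j$ satisfies $f(z)^2=e(z)$, $f(\rho)=0$, $\int f^2d\mu=1$ and $\mathcal E(f)\le2^{1+\gamma}\le3$. Compare $f(z)$ with $f(\rho)$, and then with the values of $f$ on the ball $\mathrm{Ball}(z,2)$. This gives
$$e(z)\le3\,d(\rho,z),\qquad e(z)\le12+\frac2{\mu(\mathrm{Ball}(z,2))} .$$
By the first bound and \eqref{eq:spine}, the event $\{d(\rho,z)\le1\}$ contributes at most $3$.

On the complement, \eqref{eq:spine} splits the tree into a lower part distributed according to $\bM$ and an independent top block $B_1$. Let $\Theta_1$ be the contribution of this block to $\Theta(z)$. It is almost surely positive, because \eqref{eq:trace} shows that $\chi(\tau[y])>0$ for all ancestors $y\neq z$ close enough to $z$.

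Let $\underline m$ be the total mass of the trees of height at most $1$ grafted on $B_1$. Then $\mu(\mathrm{Ball}(z,2))\ge\underline m$, and
$$\E e^{-q\underline m}\le\exp\Big(-\alpha\big(q^{1/\alpha}-\bn(H>1)\big)_+^{\alpha-1}\Big).$$
Integrating in $q$ shows that $\E[1/\underline m]<\infty$. Since $\bM(|\tau|\le2n)=Cn^\gamma$, the second term contributes at most
$$3+Cn^\gamma\,\E\big[\one_{\{\Theta_1<\kappa\}}(12+2/\underline m)\big].$$
The last expectation tends to $0$ with $\kappa$.

Insert both bounds in \eqref{eq:split}. Letting $n\to\infty$, then $\varepsilon\to0$, and finally $\kappa\to0$ proves \eqref{eq:goal}. \qed

\end{document}
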